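\documentclass[11pt]{article}
\title{A short proof of the upper bound for centerlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\maketitle

\begin{abstract}
Bukh and Nivasch constructed $n$-point sets in $\R^d$ for which every line
lies in a halfspace with at most $2n/(d+2)+o(n)$ of the points. Their proof
goes through the stretched grid and the theory of stair-convexity.

We give a short, elementary proof, which also reduces the error term to
$O(1)$. Our points lie on the moment curve, and the argument is an induction
on $d$ that counts signs of polynomials in one variable.

In an appendix, not needed for this proof, we obtain the corresponding upper
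bound of $(k+1)n/(k+d+1)+O(1)$ for flats of every dimension $k$.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in $\R^d$. The \emph{depth} of a flat $F$ in
$S$ is the smallest number of points of $S$ in a closed halfspace that
contains $F$. By Rado's centerpoint theorem~\cite{rado}, some point has depth
at least $n/(d+1)$.

The \emph{centerflat conjecture} of Bukh, Matou\v{s}ek, and
Nivasch~\cite{BMN_stabbing} extends this to flats. It says that for each
$0\le k\le d-1$ some $k$-flat has depth at least $(k+1)n/(k+d+1)-O(1)$, and
that the leading constant is best possible. They proved the lower bound for
$k=d-2$. For lines in dimension $d\ge3$, Magazinov and P\'or~\cite{MP}
obtained a lower bound with leading constant $1/d+1/(3d^3)$; the conjectured
value is $2/(d+2)$.

In the other direction, Bukh and Nivasch~\cite{BN} showed that in the
``stretched grid'' of~\cite{BMN_stair} no line has depth greater than
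$2n/(d+2)+o(n)$. We know of no other proof of this upper bound. The purpose
of this paper is to give a simpler one, in the following slightly stronger
form:

\begin{theorem}\label{thm_main}
For every $d\ge2$ and every $n$ there is an $n$-point set $S\subset\R^d$ such
that each line in $\R^d$ lies in a closed halfspace containing at most
$2\lceil n/(d+2)\rceil+d/2$ points of $S$.
\end{theorem}

Our set is, in effect, a $(d-1)$-dimensional example placed very near a
hyperplane, plus $n/(d+2)$ further points away from it. A line inside the
hyperplane is handled by induction. A line crossing the hyperplane is handled
by averaging over $d$ halfspaces.

Both kinds of halfspaces come from the covering lemma of Bukh and
Nivasch~\cite[Lemma~3.1]{BN}, and our Lemma~\ref{lemma_cover} uses the same
dominant-term idea as their Lemma~2.4. Rapidly increasing distances were used
earlier in~\cite{BF,BMN_stabbing}, and widely spaced points on the moment
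curve in~\cite{PS}. What is new is that we fix the sizes of the two parts in
advance and pass to a limit in which the first part is exactly flat. Then the
two kinds of halfspaces never have to be combined into one covering family,
and we can work with ordinary halfspaces throughout. Thus we need no
stair-convexity, no approximation of stair-halfspaces, and no volume
estimates. The price is that the spacing of our points is chosen by
compactness rather than by a formula.

The whole proof is contained in Sections~\ref{sec_curve}
and~\ref{sec_proof}.

\section{The moment curve and lacunary sets}\label{sec_curve}

Let $\gamma(t)=(t,t^2,\ldots,t^d)$ be the \emph{moment curve}, and let $P_d$
be the space of real polynomials of degree at most $d$. The map
$\varphi\mapsto\varphi\circ\gamma$ identifies the affine functions on $\R^d$
with $P_d$. The affine functions that vanish on a given line form a subspace
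of codimension~$2$. So our task is to find, in each such subspace, a
polynomial that is rarely nonnegative.

Call a finite set of positive numbers \emph{$R$-lacunary} if $t'\ge Rt$ for
all its elements $t<t'$. The following lemma deals with subspaces of
codimension~$1$.

\begin{lemma}\label{lemma_cover}
Let $d\ge2$ and $R>d^2$, let $B$ be $R$-lacunary, and let $W\subset P_{d-1}$
be a subspace of codimension $1$. Then $W$ contains either
\begin{enumerate}
\item[(a)] a polynomial that is negative on $(0,\infty)$, or
\item[(b)] polynomials $g_0,\ldots,g_{d-1}$ of degree exactly $d-1$, with sum
zero, such that for each $i<j$ at most one $t\in B$ has both $g_i(t)\ge0$ and
$g_j(t)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=\{\sum_i c_it^i:\sum_i p_ic_i=0\}$. If some $p_i=0$ then
$-t^i\in W$, and if $p_i>0>p_j$ then $p_jt^i-p_it^j\in W$; either way (a)
holds. So we may assume that all $p_i>0$. Let
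\begin{equation*}
m_i(t)=t^i/p_i,\qquad g_i=d\,m_i-(m_0+\cdots+m_{d-1}).
\end{equation*}
The $g_i$ lie in $W$, have degree $d-1$, and sum to zero. If $t>0$ and
$g_i(t),g_j(t)\ge0$, then $1/d\le m_j(t)/m_i(t)\le d$. For $i<j$ this ratio
grows by a factor of at least $R>d^2$ from each element of $B$ to the next,
so this happens for at most one $t\in B$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

\begin{proposition}\label{prop_main}
Let $d\ge2$, $N\ge1$, and $R>d^2$. There is an $R$-lacunary set $T$ of size
$(d+2)N$ such that every subspace of codimension $2$ in $P_d$ contains a
polynomial that is nonnegative on at most $2N+d/2$ elements of $T$.
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=2$ any $R$-lacunary set of size $4N$ will do:
A nonzero $f\in P_2$ has at most two roots, so one of $f$, $-f$ is
nonnegative on at most $2N+1$ elements.

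Let $d\ge3$, let $B$ be the set of size $(d+1)N$ given by induction, and let
$U=\{R,R^2,\ldots,R^N\}$. For large integers $M$ the set
\begin{equation*}
T_M=B\cup\{Mu:u\in U\}
\end{equation*}
is $R$-lacunary and has size $(d+2)N$. Suppose that each of these sets fails,
and let $V_M\subset P_d$ be a subspace for which $T_M$ fails.

Write each polynomial of $V_M$ as $g(t)+at^d/M$ with $g\in P_{d-1}$, and so
regard $V_M$ as a space of pairs $(g,a)\in P_{d-1}\times\R$. Along a
subsequence, orthonormal bases of these spaces converge to a basis of a
subspace $V\subset P_{d-1}\times\R$ of codimension $2$. Every $(g,a)\in V$ is
then a limit of pairs $(g_M,a_M)\in V_M$, and the polynomials
$f_M(t)=g_M(t)+a_Mt^d/M$ satisfy
\begin{equation*}
f_M(t)\to g(t)\quad(t\in B),\qquad
\frac{f_M(Mu)}{(Mu)^{d-1}}\to g^*+au\quad(u\in U),
\end{equation*}
where $g^*$ is the coefficient of $t^{d-1}$ in $g$. A sequence with a negative
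limit is eventually negative. Hence, for large $M$, the number of elements of
$T_M$ on which $f_M$ is nonnegative is at most
\begin{equation*}
\nu(g,a)=\bigl|\{t\in B:g(t)\ge0\}\bigr|+\bigl|\{u\in U:g^*+au\ge0\}\bigr|.
\end{equation*}
We reach a contradiction by finding $(g,a)\in V$ with $\nu(g,a)\le2N+d/2$.
Let $W$ be the projection of $V$ to $P_{d-1}$.

\emph{Case 1: $(0,1)\in V$.} Then $V=W\times\R$, and $W$ has codimension $2$.
By the choice of $B$, some $g\in W$ is nonnegative on at most $2N+(d-1)/2$
elements of $B$. Take $a$ so negative that $g^*+au<0$ for all $u\in U$.

\emph{Case 2: $(0,1)\notin V$.} Then $W$ has codimension $1$, and
$V=\{(g,a(g)):g\in W\}$ for a linear function $a$. Apply
Lemma~\ref{lemma_cover}. A polynomial $g$ as in (a) has $\nu(g,a(g))\le N$, so
assume that we have $g_0,\ldots,g_{d-1}$ as in (b). We bound the sum of the
$d$ numbers $\nu(g_i,a(g_i))$.

An element of $B$ at which exactly $m$ of the $g_i$ are nonnegative
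contributes $m\le1+\binom m2$ to the sum. So, by (b), the set $B$ contributes
at most $(d+1)N+\binom d2$.

For $u\in U$, the $d$ numbers $g_i^*+a(g_i)u$ add up to zero, so one of them
is negative unless they all vanish. Since $g_0^*\ne0$, they all vanish for at
most one $u$. So $U$ contributes at most $(d-1)N+1$.

The total is at most $2dN+\binom d2+1\le d\,(2N+d/2)$. Therefore
$\nu(g_i,a(g_i))\le2N+d/2$ for some $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Take $T$ from Proposition~\ref{prop_main} with $N=\lceil n/(d+2)\rceil$, and
let $S$ consist of any $n$ points of $\gamma(T)$. Given a line $\ell$, the
proposition provides an affine function $\varphi$ that vanishes on $\ell$ and
is nonnegative on at most $2N+d/2$ points of $\gamma(T)$. This is fewer than
$|T|$, so $\varphi\ne0$, and $\{x:\varphi(x)\ge0\}$ is the required
halfspace.
\end{proof}

\section{Extension to $k$-flats}

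Bukh and Nivasch conjectured that the stretched grid gives the upper bound
$(k+1)/(k+d+1)$ on the leading constant for every $k$, and they outlined an
incomplete argument in the appendix to the arXiv version of~\cite{BN}. A
longer version of our limit argument establishes this bound, for a different
point set:

\begin{theorem}\label{thm_flats}
For every $d\ge1$ and every $n$ there is an $n$-point set $S\subset\R^d$ such
that, for all $0\le k\le d-1$, each $k$-flat has depth at most
$(k+1)n/(k+d+1)+2^d$ in $S$.
\end{theorem}

In particular, the constant $(d-1)/(2d-1)$ obtained in~\cite{BMN_stabbing}
for $(d-2)$-flats is optimal in every dimension. The proof is given in
Appendix~\ref{app_flats}.

\begin{thebibliography}{9}

\bibitem{BF}
E.~Boros and Z.~F\"uredi.
The number of triangles covering the center of an $n$-set.
\emph{Geom. Dedicata}, 17:69--77, 1984.

\bibitem{BMN_stabbing}
B.~Bukh, J.~Matou\v{s}ek, and G.~Nivasch.
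Stabbing simplices by points and flats.
\emph{Discrete Comput. Geom.}, 43:321--338, 2010. arXiv:0804.4464.

\bibitem{BMN_stair}
B.~Bukh, J.~Matou\v{s}ek, and G.~Nivasch.
Lower bounds for weak epsilon-nets and stair-convexity.
\emph{Israel J. Math.}, 182:199--228, 2011. arXiv:0812.5039.

\bibitem{BN}
B.~Bukh and G.~Nivasch.
Upper bounds for centerlines.
\emph{J. Comput. Geom.}, 3:20--30, 2012. arXiv:1107.3421.

\bibitem{MP}
A.~Magazinov and A.~P\'or.
An improvement on the Rado bound for the centerline depth.
arXiv:1603.01641, 2016.

\bibitem{PS}
M.~A. Perles and M.~Sigron.
Tverberg partitions of points on the moment curve.
\emph{Discrete Comput. Geom.}, 57:56--70, 2017.

\bibitem{rado}
R.~Rado.
A theorem on general measure.
\emph{J. London Math. Soc.}, 21:291--300, 1947.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm_flats}}\label{app_flats}

The point set is the stretched diagonal of~\cite{BMN_stabbing,BMN_stair}, with
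large enough constants. We follow the recursion proposed in the appendix
of~\cite{BN}, which passes from $(k-1,d-1)$ and $(k,d-1)$ to $(k,d)$. Instead
of exact covers by stair-halfspaces, we use weighted families of ordinary
halfspaces.

\subsection{Surrounding measures}

Let $\mu$ be a finitely supported nonnegative measure on $\R^r$, of total mass
$\|\mu\|$. We call $\mu$ \emph{surrounding} if
$\mu\{u:\langle u,y\rangle>0\}\ge1$ for every $y\ne0$. We call a vector $z$
\emph{light} for $\mu$ if $\mu\{u:\langle u,z\rangle\ge0\}\le1$.

A light vector stays light if it is multiplied by a positive number, or if it
and the atoms of $\mu$ are moved slightly. If $\mu$ is surrounding, then by
compactness of the unit sphere there is an $\eta>0$ such that
\begin{equation}\label{eq_margin}
\mu\{u:\langle u,y\rangle>\eta|y|\}\ge1\qquad\text{for all }y\ne0.
\end{equation}
So $\mu$ stays surrounding if its atoms are moved slightly.

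Below, $\overline z$ denotes the vector $z$ without its last coordinate, and
$e_r=(0,\ldots,0,1)\in\R^r$.

\begin{lemma}[Merging lemma]\label{lemma_merge}
Let $d,k\ge1$ and $r\ge2$. Let $\mu'$ and $\mu''$ be surrounding measures on
$\R^r$ and $\R^{r-1}$, with $\|\mu'\|\ge1+\frac{d-1}{k}$ and
$\|\mu''\|\ge1+\frac{d-1}{k+1}$. Let $Z\subset\R^r$ be a finite set such that,
for each $z\in Z$, $z$ is light for $\mu'$ and $\overline z$ is light for
$\mu''$. Then there is a surrounding measure $\mu$ on $\R^r$, with
$\|\mu\|\ge1+\frac{d}{k+1}$, for which $e_r$ and all vectors of $Z$ are light.
\end{lemma}

\begin{proof}
After a small perturbation, no atom $u$ of $\mu'$ has $u_r=0$. Define $s$ by
$\mu'\{u:u_r>0\}=1/s$. Since $\mu'$ is surrounding, $0<s\le1$ and
$\|\mu'\|\ge1/s+1$. For a small $\varepsilon>0$, obtain $\mu''_\varepsilon$
from $\mu''$ by moving each atom $v$ to $(v,-\varepsilon)\in\R^r$, and let
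\begin{equation*}
\mu=s\mu'+(1-s)\mu''_\varepsilon.
\end{equation*}
Then $\mu\{u:u_r\ge0\}=1$, so $e_r$ is light. For small $\varepsilon$, each
$z\in Z$ is light for both $\mu'$ and $\mu''_\varepsilon$, and hence for
$\mu$.

Next we check that $\mu$ is surrounding. Let $y$ be a unit vector. There is a
$\delta\in(0,1)$, depending only on $\mu'$, such that if $y_r>0$ and
$|\overline y|<\delta$, then $\langle u,y\rangle>0$ for all atoms $u$ of $\mu'$
with $u_r>0$. These atoms already have $\mu$-mass $1$. For all other $y$ it is
enough to show that $\mu''_\varepsilon\{u:\langle u,y\rangle>0\}\ge1$. If
$y_r<0$, use the atoms $v$ of $\mu''$ with $\langle v,\overline y\rangle\ge0$.
If $|\overline y|\ge\delta$, apply (\ref{eq_margin}) to $\mu''$, and take
$\varepsilon<\eta\delta$.

Finally, $s(\|\mu'\|-1)$ is at least $1$ and at least $s(d-1)/k$. Averaging
these two bounds with weights $\frac1{k+1}$ and $\frac k{k+1}$, we get
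\begin{align*}
\|\mu\|-1&=s(\|\mu'\|-1)+(1-s)(\|\mu''\|-1)\\
&\ge\frac{1+s(d-1)}{k+1}+\frac{(1-s)(d-1)}{k+1}=\frac d{k+1}.\qedhere
\end{align*}
\end{proof}

\subsection{The induction}

\begin{proposition}\label{prop_flats}
Let $d,n\ge1$ and $R>(d+1)^2$. There are numbers $K_0=1,K_1,\ldots,K_d$, with
$K_i\ge RK_{i-1}$, such that the vectors $x_t=(K_0^t,\ldots,K_d^t)$,
$t=1,\ldots,n$, have the following property. For every $0\le k\le d-1$ and
every linear surjection $\pi\colon\R^{d+1}\to\R^{d-k}$ there is a surrounding
measure $\mu$ on $\R^{d-k}$, with $\|\mu\|\ge1+\frac d{k+1}$, for which all but
at most $2^d-1$ of the vectors $\pi(x_t)$ are light.
\end{proposition}

\begin{proof}
The two extreme values of $k$ work for any $K_i$ with $K_i\ge RK_{i-1}$.

For $k=d-1$, put unit masses at $1$ and $-1$. Only $0$ fails to be light. By
Rolle's theorem, a nontrivial combination of $d+1$ distinct exponentials has at
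most $d$ real zeros, so $\pi(x_t)=0$ for at most $d$ values of $t$.

For $k=0$, identify $u\in\R^d$ with the functional
$x\mapsto\langle u,\pi(x)\rangle$. These functionals form a subspace $W$ of
codimension $1$. Repeat the proof of Lemma~\ref{lemma_cover}, with the $d+1$
functions $K_i^t$ in place of the $d$ monomials; for $i<j$ the ratio
$K_j^t/K_i^t$ grows by a factor of at least $R>(d+1)^2$ when $t$ increases by
$1$. In case (a), some element of $W$ is negative at every $x_t$. Then $W$ has
a basis of such elements, and we append minus their sum. In case (b) we take
$g_0,\ldots,g_d$, whose differences span $W$. Either way we have $d+1$
functionals that span $W$ and add up to zero, and at most one of them is
nonnegative at $x_t$, except for at most $\binom{d+1}2\le2^d-1$ values of $t$.
Put a unit mass at each of them.

This settles $d\le2$. For $d\ge3$, take $K_1,\ldots,K_{d-1}$ by induction, and
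suppose that $K_d=K$ fails for a sequence of values $K\to\infty$. We may assume
that they all fail for the same $k$, where $1\le k\le d-2$; let $r=d-k$. The
map $\pi$ for which $K$ fails can be composed with any invertible linear map
of $\R^r$, so by row operations we may assume that
\begin{equation*}
\pi(x,h)=\bigl(Ax,\ \alpha\langle b,x\rangle+\beta h\bigr)
\qquad(x\in\R^d,\ h\in\R),
\end{equation*}
where $b$ and the $r-1$ rows of $A$ are orthonormal, and either $\alpha=1$ and
$\beta\ge0$, or $\alpha=0$ and $\beta=1$.

Pass to a subsequence along which $\alpha$ is constant, $A\to A_0$,
$b\to b_0$, and each $\beta K^t$ has a limit in $[0,\infty]$. At most one of
these $n$ limits is finite and nonzero. If $\beta K^t\to\infty$, then
$\pi(x_t)/(\beta K^t)\to e_r$. If $\beta K^t\to0$, then $\alpha=1$ and
\begin{equation*}
\pi(x_t)\to z_t=\bigl(A_0\overline x_t,\langle b_0,\overline x_t\rangle\bigr).
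\end{equation*}

The maps $x\mapsto(A_0x,\langle b_0,x\rangle)$ and $x\mapsto A_0x$ take $\R^d$
onto $\R^r$ and $\R^{r-1}$. Apply the induction hypothesis to them, with
parameters $k-1$ and $k$ respectively, and merge the two resulting measures by
Lemma~\ref{lemma_merge}. We obtain a surrounding measure of mass at least
$1+\frac d{k+1}$, for which $e_r$ and all but at most $2(2^{d-1}-1)$ of the
$z_t$ are light. For large $K$ in the subsequence, all but at most
$2(2^{d-1}-1)+1=2^d-1$ of the vectors $\pi(x_t)$ are then light for the same
measure. This contradicts the choice of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_flats}]
Let $S=\{(K_1^t,\ldots,K_d^t):t=1,\ldots,n\}$, with the constants of
Proposition~\ref{prop_flats}. Given a $k$-flat $F$, choose a surjection
$\pi\colon\R^{d+1}\to\R^{d-k}$ whose kernel is the linear span of
$\{1\}\times F$, and let $\mu$ be the corresponding measure. For $u\in\R^{d-k}$
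let $H_u=\{x\in\R^d:\langle u,\pi(1,x)\rangle\ge0\}$. With respect to
$\mu/\|\mu\|$, the average of $|S\cap H_u|$ is at most
\begin{equation*}
\frac n{\|\mu\|}+2^d\le\frac{(k+1)n}{k+d+1}+2^d,
\end{equation*}
so some $H_u$ contains at most this many points of $S$. If $u\ne0$, then $H_u$
is a closed halfspace containing $F$. If $u=0$, then $H_u=\R^d$, so the bound
is at least $n$ and holds trivially.
\end{proof}

\end{document}
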